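\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\parp}{\ensuremath{\oplus\mathrm{P}}}
\newcommand{\Ptime}{\ensuremath{\mathrm{P}}}
\newcommand{\parhcol}[1][H]{\ensuremath{\oplus\textsc{HomsTo}{#1}}}
\newcommand{\parret}{\ensuremath{\oplus\textsc{RetractTo}H}}
\newcommand{\paris}{\ensuremath{\oplus\textsc{IS}}}
\newcommand{\Homs}[2]{\mathrm{Hom}({#1}\to {#2})}
\newcommand{\Ret}{\mathrm{Ret}}
\newcommand{\Aut}{\mathrm{Aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Dichotomy for\\ Counting Homomorphisms, Modulo~2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed graph~$H$, the problem \parhcol{} asks whether an input graph has an odd number of homomorphisms to~$H$. G\"obel, Goldberg and Richerby determined its complexity whenever the involution-free reduction of~$H$ has no $4$-cycle. We give a short proof of their theorem that involves no case analysis of~$H$. One elementary lemma about the product $H\times H$ and one application of inclusion--exclusion replace all of the gadget constructions. The only complexity result that we import is the \parp{}-completeness of counting independent sets modulo~$2$. The argument never uses the absence of $4$-cycles, so it also proves the Faben--Jerrum conjecture for all simple graphs, a result due to Bulatov and Kazeminia.
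\end{abstract}

\section{Introduction}

A homomorphism from a graph~$G$ to a graph~$H$ is a map $V(G)\to V(H)$ that sends edges to edges. Write $\Homs{G}{H}$ for the set of these maps. With $H$ fixed, \parhcol{} is the problem of computing $|\Homs{G}{H}|\bmod 2$ from~$G$. It belongs to \parp{}, the class of problems that ask for the parity of a $\#\mathrm{P}$ function.

Symmetries of~$H$ can make this problem easy. An \emph{involution} is an automorphism of order~$2$. If $H$ has an involution, we can delete the vertices that it moves without changing the parity of any homomorphism count. Repeating this for as long as possible leaves the \emph{involution-free reduction}~$H^*$, which Faben and Jerrum~\cite{FJ} showed to be unique up to isomorphism. They conjectured that \parhcol{} is hard unless this process leaves at most one vertex, and proved it for trees. G\"obel, Goldberg and Richerby proved it for cactus graphs~\cite{Cactus} and then obtained the following theorem, in which \emph{square-free} means having no $4$-cycle.

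\begin{theorem}[{\cite[Theorem~1.2]{GGR}}]\label{thm:squarefree}
Suppose that $H^*$ is square-free. Then \parhcol{} is in \Ptime{} when $|V(H^*)|\leq 1$ and is \parp{}-complete when $|V(H^*)|\geq 2$.
\end{theorem}

The purpose of this paper is to give a simpler proof. It turns out that the hypothesis can be ignored, so we prove the following stronger statement, first established by Bulatov and Kazeminia~\cite{BK}.

\begin{theorem}\label{thm:main}
For every simple graph~$H$, the problem \parhcol{} is in \Ptime{} when $|V(H^*)|\leq 1$ and is \parp{}-complete when $|V(H^*)|\geq 2$.
\end{theorem}

As in~\cite{GGR}, completeness is with respect to polynomial-time Turing reductions, and we start from Valiant's theorem~\cite{Val}: the problem \paris{} of computing the parity of the number of independent sets in a graph is \parp{}-complete. Everything else that the proof needs is proved below.

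\subsection{Avoiding the case analysis}

The proof in~\cite{GGR} first develops a Lov\'asz-style theory for pinning vertices. It then finds gadgets separately for four kinds of connected graph: those with at least two vertices of even degree, those with exactly one, and the non-bipartite and bipartite graphs with none. Disconnected graphs are handled by a further theorem from~\cite{FJ}.

Our proof does not look at degrees, paths, cycles or components. It considers the common neighbourhoods in~$H$, ordered by inclusion. Two consecutive sets $C\subset X$ in this order form a \emph{cover}, and each cover has a \emph{dual}. To encode independent sets, it is enough to have a gadget that gives odd weight to both $C$ and $X\setminus C$, together with a similar gadget for the dual cover.

The new idea is not to choose the cover in advance. If no cover works, then every dual pair contains a cover that has no gadget. We show that respecting one cover from each dual pair forces a certain injective map into $H\times H$ to be the identity. Inclusion--exclusion turns this uniqueness into a gadget for one of the covers that supposedly had none.

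\subsection{Squares}

In a square-free graph, the covers are the pairs $\{w\}\subset\Gamma(v)$, where $vw$ is an edge whose ends both have degree at least~$2$ and $\Gamma(v)$ is the neighbourhood of~$v$. The dual cover is $\{v\}\subset\Gamma(w)$. Square-freeness is used in~\cite{GGR} to ensure that every edge between $\Gamma(v)$ and $\Gamma(w)$ meets $v$ or~$w$. The corresponding property of covers (Lemma~\ref{lem:Z}) holds in every graph, which is why the hypothesis disappears.

\subsection{Related work}

Kazeminia and Bulatov~\cite{KB} extended Theorem~\ref{thm:squarefree} to all prime moduli. Their proof builds gadgets along walks, divides into cases according to the degree sequence, and takes pinning from~\cite{GLS}. Focke, Goldberg, Roth and \v{Z}ivn\'y~\cite{FGRZ} settled the conjecture for $K_4$-minor-free graphs. They note that their techniques also shorten the proof of Theorem~\ref{thm:squarefree}; these techniques build on the pinning theorem and hardness gadgets of~\cite{GGR}.

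The closest work to ours is that of Bulatov and Kazeminia~\cite{BK}. They also treat odd primes and graphs with loops, which we do not. Two of our ingredients come from their paper: a cover and its dual form essentially what they call a thick Z-graph, and they too obtain gadgets by inclusion--exclusion in a direct power of~$H$. Their proof goes through a structure theorem for automorphisms of direct powers and a general theorem on primitive positive definitions, and it uses different reductions for bipartite and non-bipartite graphs. Lemmas~\ref{lem:rigid} and~\ref{lem:exists}, which are our contribution, take the place of all of this.

The remaining ingredients are known. Counting injective homomorphisms by identifying vertices goes back to Lov\'asz~\cite{Lov}. Theorem~\ref{thm:pin} is a form of \cite[Theorem~3.1]{GGR}, and our proof of it follows the method of Bulatov and Dalmau~\cite{BD}. The reduction in Theorem~\ref{thm:hard} is adapted from~\cite{GGR}. The order on common neighbourhoods is familiar from concept lattices~\cite{GW}, and the induction in Lemma~\ref{lem:rigid} is an analogue of the square property used in factorising graph products~\cite{HIK}.

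\subsection{Organisation}

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:pinning} proves the pinning theorem. Section~\ref{sec:gadgets} defines hardness gadgets, Section~\ref{sec:finding} shows that they exist, and Section~\ref{sec:main} deduces the dichotomy.

\section{Notation}\label{sec:notation}

The symbol $\subset$ denotes proper inclusion.

\paragraph{Graphs.}
All graphs are finite and simple. We will use the fact that an injective homomorphism from a finite graph to itself is an automorphism. For non-empty $Y\subseteq V(H)$, let $\Gamma(Y)$ be the set of vertices of~$H$ that are adjacent to \emph{every} vertex of~$Y$, and write $\Gamma(v)$ for $\Gamma(\{v\})$. If $H$ is involution-free, then
\begin{equation}\label{eq:twins}
\Gamma(u)=\Gamma(v)\quad\text{implies}\quad u=v,
\end{equation}
since otherwise exchanging $u$ and~$v$ would be an involution.

\paragraph{Retractions.}
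Let $J$ be a graph that contains $H$ as a designated subgraph. A \emph{retraction} of~$J$ is a homomorphism from $J$ to~$H$ that fixes each vertex of~$H$. We write $\Ret(J)$ for the set of retractions.

\paragraph{Identifying vertices.}
Let $S$ be a set of unordered pairs of distinct vertices of~$J$. If $F$ is a set of functions on $V(J)$, then $F_S$ consists of those $f\in F$ with $f(x)=f(x')$ for all $\{x,x'\}\in S$. We obtain $J/S$ from~$J$ by identifying the two vertices of every pair in~$S$ and merging parallel edges. If this creates a loop, then $\Homs{J}{H}_S$ is empty. Otherwise, it corresponds bijectively to $\Homs{J/S}{H}$.

\section{Retractions and pinning}\label{sec:pinning}

Our reduction from \paris{} passes through the following problem.

\begin{description}\setlength{\itemsep}{-0.9ex}
\item \emph{Name:} \parret.
\item \emph{Input:} A graph $J$ containing $H$ as a designated subgraph.
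\item \emph{Output:} $|\Ret(J)|\bmod 2$.
\end{description}

\begin{theorem}\label{thm:pin}
If $H$ is involution-free, then \parret{} reduces to \parhcol.
\end{theorem}

The proof uses inclusion--exclusion in the following form, which we will need again in Section~\ref{sec:finding}.

\begin{lemma}\label{lem:IE}
Let $F$ be a finite set of functions on $V(J)$ and let $W\subseteq V(J)$. The number of $f\in F$ that are injective on~$W$ has the same parity as $\sum_S|F_S|$, where $S$ ranges over all sets of pairs of distinct vertices of~$W$.
\end{lemma}
\begin{proof}
A function that is constant on exactly $k$ of these pairs contributes $2^k$ to the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pin}]
A homomorphism from $J$ to~$H$ is injective on $V(H)$ exactly when it is a retraction followed by an automorphism of~$H$. There are $|\Aut(H)|\cdot|\Ret(J)|$ such homomorphisms. The first factor is odd, because the non-identity automorphisms pair off with their inverses. By Lemma~\ref{lem:IE} with $W=V(H)$,
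\[
|\Ret(J)|\equiv\sum_S|\Homs{J}{H}_S|\pmod 2 .
\]
The number of terms depends only on~$H$. Each term is either zero, because $J/S$ has a loop, or is found modulo~$2$ by one oracle call on~$J/S$.
\end{proof}

\section{Hardness gadgets}\label{sec:gadgets}

\subsection{Closed sets and covers}

Call $X\subseteq V(H)$ \emph{closed} if it is non-empty and $X=\Gamma(Y)$ for some non-empty~$Y$. In that case $Y\subseteq\Gamma(X)$, so $\Gamma(X)$ is closed, and $X\subseteq\Gamma(\Gamma(X))\subseteq\Gamma(Y)=X$. Thus $\Gamma$ is an inclusion-reversing permutation of the closed sets and is its own inverse. Also, a non-empty intersection of closed sets is closed.

\begin{definition}
A \emph{cover} is a pair $C\subset X$ of closed sets with no closed set strictly between them. Its \emph{dual} is the cover $\Gamma(X)\subset\Gamma(C)$.
\end{definition}

\begin{lemma}\label{lem:Z}
Let $C\subset X$ be a cover, let $a\in X$ and let $b\in\Gamma(C)$. Then $a$ and~$b$ are adjacent if and only if $a\in C$ or $b\in\Gamma(X)$.
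\end{lemma}
\begin{proof}
The set $X\cap\Gamma(b)$ is closed and lies between $C$ and~$X$. It is $X$ if $b\in\Gamma(X)$, and otherwise it must be~$C$.
\end{proof}

\subsection{\parp-completeness}

\begin{definition}
A \emph{splitter} for a cover $C\subset X$ is a graph~$J$ containing~$H$, together with a vertex~$y$ of~$J$, such that
\begin{enumerate}\setlength{\itemsep}{-0.5ex}
\item every retraction of $J$ maps $y$ into~$X$;
\item the number of retractions of~$J$ is even; and
\item the number of retractions that map $y$ into~$C$ is odd.
\end{enumerate}
A \emph{hardness gadget} for~$H$ consists of a splitter for some cover and a splitter for its dual.
\end{definition}

Conditions 2 and~3 imply that $y\notin V(H)$.

\begin{theorem}\label{thm:hard}
If $H$ has a hardness gadget, then \paris{} reduces to \parret.
\end{theorem}
\begin{proof}
Let $(J_1,y)$ be a splitter for $C\subset X$ and let $(J_2,z)$ be a splitter for $\Gamma(X)\subset\Gamma(C)$. Given a graph~$G$, take a copy $(J_1^v,y^v)$ of the first for each vertex~$v$ and a copy $(J_2^e,z^e)$ of the second for each edge~$e$. The copies share~$H$ and are otherwise disjoint. Form $J$ by adding the edge $y^vz^e$ whenever $v$ is an end of~$e$.

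Fix a retraction of each~$J_1^v$, and let $I$ be the set of vertices~$v$ for which $y^v$ is mapped into~$C$. To extend these to a retraction of~$J$, we choose, independently for each edge $e=uv$, a retraction of $J_2^e$ that preserves the edges $y^uz^e$ and~$y^vz^e$. By Lemma~\ref{lem:Z}, if $u,v\in I$ then every retraction of~$J_2^e$ qualifies, giving an even number of choices. Otherwise, exactly those that map $z^e$ into $\Gamma(X)$ qualify, giving an odd number. So the number of extensions is odd precisely when $I$ is independent.

An odd number of retractions of~$J_1$ map $y$ into~$C$, and an odd number map it into $X\setminus C$. Hence each $I\subseteq V(G)$ arises an odd number of times, and $|\Ret(J)|$ has the same parity as the number of independent sets in~$G$.
\end{proof}

\section{Finding hardness gadgets}\label{sec:finding}

Throughout this section, $H$ is involution-free and has at least two vertices.

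\subsection{A rigidity lemma}

The product $H\times H$ has vertex set $V(H)^2$, with $(u,v)$ adjacent to $(u',v')$ when $uu'$ and $vv'$ are both edges of~$H$. Let $K$ be its subgraph induced by the pairs $(u,v)$ such that $u=v$ or $u$ and~$v$ have a common neighbour. We identify $u$ with $(u,u)$, so that $K$ contains~$H$. The coordinate projections $\pi_1$ and~$\pi_2$ are retractions of~$K$.

If $X=\Gamma(Y)$ is closed, then each vertex of $X\times X$ lies in~$K$ and is adjacent to $(y,y)$ for all $y\in Y$. Therefore,
\begin{equation}\label{eq:square}
s(X\times X)\subseteq X\qquad\text{for every closed $X$ and every } s\in\Ret(K).
\end{equation}
Say that $s$ \emph{respects} the cover $C\subset X$ if $s(C\times X)\subseteq C$. Thus $\pi_1$ respects every cover and $\pi_2$ respects none.

\begin{lemma}\label{lem:rigid}
Let $s,t\in\Ret(K)$ be such that the map $\varphi(x)=(s(x),t(x))$ is injective. If $s$ respects at least one cover from each dual pair, then $s=\pi_1$ and $t=\pi_2$.
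\end{lemma}
\begin{proof}
The map $\varphi$ is an injective homomorphism from $K$ to $H\times H$. It fixes $H$ pointwise and, by~\eqref{eq:square}, it permutes $X\times X$ for each closed~$X$. Every vertex of~$K$ outside~$H$ lies in some $\Gamma(w)\times\Gamma(w)$, so $\varphi$ is an automorphism of~$K$. We must show that it is the identity.

A \emph{box} is a set $P\times Q$ in which $P$ and~$Q$ are closed and one contains the other. Every box lies in~$K$. The common neighbourhood of the box $P\times Q$ is the box $\Gamma(P)\times\Gamma(Q)$, and vice versa. This has two consequences.
\begin{enumerate}
\item[(a)] If $\varphi$ preserves the box $P\times Q$ as a set, then it preserves $\Gamma(P)\times\Gamma(Q)$.
\item[(b)] The image of a box $P\times Q$ is a product of two closed sets. Indeed, let $X$ be the larger of $P$ and~$Q$, and let $W=\varphi(\Gamma(P)\times\Gamma(Q))$. Then $\varphi(P\times Q)$ consists of the vertices of $X\times X$ adjacent to all of~$W$, so it equals $\big(X\cap\Gamma(\pi_1(W))\big)\times\big(X\cap\Gamma(\pi_2(W))\big)$.
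\end{enumerate}

First, consider a cover $C\subset X$. The only products of closed sets strictly between $C\times C$ and $X\times X$ are $C\times X$ and $X\times C$. By~(b), $\varphi$ either preserves these two boxes or exchanges them. If $s$ respects the cover, then $\varphi$ preserves them and, by~(a), it also preserves the two boxes of the dual cover. By hypothesis, then, $\varphi$ preserves the two boxes of every cover.

Second, we show that $\varphi$ preserves $P\times Q$ for all closed $P\subseteq Q$, by induction on $|Q\setminus P|$. This is already known if $P=Q$ or if $P\subset Q$ is a cover. Otherwise, there are covers $P\subset P'$ and $Q'\subset Q$ with $P'\subseteq Q'$. Exactly four products of closed sets lie between $P\times Q'$ and $P'\times Q$, namely
\[
P\times Q',\qquad P'\times Q',\qquad P'\times Q,\qquad P\times Q .
\]
The first three are preserved, by induction. So $\varphi(P\times Q)$ is one of the four by~(b), and it must be the last because $\varphi$ is a bijection. The same argument with the coordinates exchanged applies to $Q\times P$. Hence $\varphi$ preserves every box.

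Finally, let $(u,v)$ be a vertex of~$K$ outside~$H$ and let $(u',v')=\varphi(u,v)$. The set $B=\Gamma(u)\cap\Gamma(v)$ is closed, and $(u,v)$ is adjacent to every vertex of the boxes $\Gamma(u)\times B$ and $B\times\Gamma(v)$. The same is therefore true of $(u',v')$, which gives $\Gamma(u)\subseteq\Gamma(u')$ and $\Gamma(v)\subseteq\Gamma(v')$. Since $\varphi^{-1}$ also preserves every box, the reverse inclusions hold too. By~\eqref{eq:twins}, $(u',v')=(u,v)$.
\end{proof}

\subsection{Existence of a gadget}

\begin{lemma}\label{lem:exists}
The graph $H$ has a hardness gadget.
\end{lemma}
\begin{proof}
We first check that $H$ has a cover. A graph with at least two vertices and maximum degree at most~$1$ has an involution, so some distinct vertices $u$ and~$v$ of~$H$ have a common neighbour. By~\eqref{eq:twins}, the closed set $\Gamma(u)\cap\Gamma(v)$ is properly contained in one of the closed sets $\Gamma(u)$ and~$\Gamma(v)$. So a cover exists.

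Call a cover \emph{bad} if it has no splitter, and suppose for contradiction that each dual pair contains a bad cover. Partition $R=\Ret(K)$ into the set~$A$ of retractions that respect every bad cover and the set $B=R\setminus A$. Then $\pi_1\in A$ and, since there is a bad cover, $\pi_2\in B$. By Lemma~\ref{lem:rigid}, $(\pi_1,\pi_2)$ is the only pair $(s,t)\in A\times B$ for which $x\mapsto(s(x),t(x))$ is injective. Applying Lemma~\ref{lem:IE} to these maps, with $W=V(K)$, gives
\[
\sum_S|A_S|\,|B_S|\equiv 1\pmod 2 .
\]
Choose $S$ such that $|A_S|$ and $|B_S|$ are both odd. Then $|R_S|$ is even.

Membership of~$A$ is defined by a list of conditions $s(x_i)\in C_i$, for $1\leq i\leq m$, where $C_i\subset X_i$ is a bad cover and $x_i\in C_i\times X_i$. Impose these conditions one at a time, setting
\[
R^j=\{s\in R_S\mid s(x_i)\in C_i\text{ for all } i\leq j\}.
\]
The set $R^0=R_S$ has even size and $R^m=A_S$ has odd size. So there is a~$j$ for which $|R^{j-1}|$ is even and $|R^j|$ is odd.

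Let $J$ be obtained from $K/S$ by joining $x_i$ to every vertex of $\Gamma(C_i)\subseteq V(H)$, for each $i<j$. Since $\Gamma(\Gamma(C_i))=C_i$, these edges express exactly the conditions $s(x_i)\in C_i$. As $R^{j-1}\supseteq R^j\neq\emptyset$, the construction creates no loop and identifies no two vertices of~$H$. Thus $J$ is a graph containing~$H$ whose retractions correspond to the members of~$R^{j-1}$. There are an even number of them, all map $x_j$ into~$X_j$ by~\eqref{eq:square}, and an odd number map $x_j$ into~$C_j$. So $(J,x_j)$ is a splitter for the bad cover $C_j\subset X_j$, a contradiction.
\end{proof}

The gadget depends only on~$H$, so the reduction does not have to search for it.

\section{Main theorem}\label{sec:main}

\begin{proof}[Proof of Theorems~\ref{thm:squarefree} and~\ref{thm:main}]
If $\rho$ is an involution of~$H$, then $\sigma\mapsto\rho\circ\sigma$ pairs off all the members of $\Homs{G}{H}$ except those whose image is fixed pointwise by~$\rho$. Iterating this observation of Faben and Jerrum gives
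\[
|\Homs{G}{H}|\equiv|\Homs{G}{H^*}|\pmod 2
\]
for every~$G$. We may therefore assume that $H=H^*$.

If $H$ has at most one vertex, the count is $1$ or~$0$. It is $1$ exactly when $G$ has no vertices (if $H$ has none) or no edges (if $H$ has one vertex). So the problem is in~\Ptime.

Otherwise, $H$ has a hardness gadget by Lemma~\ref{lem:exists}. Theorems~\ref{thm:hard} and~\ref{thm:pin} then give polynomial-time reductions
\[
\paris\ \leq\ \parret\ \leq\ \parhcol .
\]
Since \paris{} is \parp{}-complete and \parhcol{} is in \parp{}, the problem \parhcol{} is \parp{}-complete. This proves Theorem~\ref{thm:main}, of which Theorem~\ref{thm:squarefree} is a special case.
\end{proof}

\end{document}
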